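# Mixing for the damped stochastic NLS on $\mathbb R^d$: all dimensions, all subcritical powers, large or arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped nonlinear Schrödinger equation on $\mathbb R^d$ with additive white-in-time noise. We allow every $d\ge1$, every energy-subcritical defocusing power and every mass-subcritical focusing power. We prove uniqueness of the invariant measure and stretched-exponential mixing in $H^1$ in two regimes: arbitrary noise with large damping, and arbitrary positive damping with sufficiently many forced modes. If the noise has some polynomial spatial decay and its range contains the Schwartz space, the mixing is exponential for every positive damping.

## 1. Introduction and results

Let $H=L^2(\mathbb R^d;\mathbb C)$ and $V=H^1(\mathbb R^d;\mathbb C)$, regarded as real Hilbert spaces. We write $\|\cdot\|$ for the norm of $H$ and $\|\cdot\|_r$ for that of $L^r$. Consider

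$$du+[\,i\Delta u+i\alpha|u|^{2\sigma}u+\lambda u\,]\,dt=\Phi\,dW,\qquad u(0)=u_0\in V. \tag{1}$$

Here $\lambda>0$, $W$ is a cylindrical Wiener process on a separable real Hilbert space $U$, and $\Phi:U\to V$ is Hilbert–Schmidt. We write $|\Phi|_H$ and $|\Phi|_V$ for its Hilbert–Schmidt norms into $H$ and $V$. Throughout, $d\ge1$, $\sigma>0$, $\alpha=\pm1$, and

$$(d-2)\sigma<2\ \text{ if }\alpha=-1,\qquad d\sigma<2\ \text{ if }\alpha=1. \tag{2}$$

In this range (1) is globally well posed [dBD] and has an invariant measure [EKZ]. Let $P_t(u_0,\cdot)$ be its transition function.

### Previous results

- Brzeźniak, Ferrario and Zanella [BFZ, Theorem 5.1] proved uniqueness of the invariant measure for large $\lambda$ when $d\le3$, with $\sigma<(1+\sqrt{17})/4$ if $d=3$. Their method uses $L^\infty$ bounds and, as they note, fails for $d\ge4$.
- Nguyen and Seong [NS] extended the three-dimensional range to $\sigma<3/2$. For large $\lambda$, $d\le3$ and $H^3$ noise, they proved mixing at every polynomial rate in an $L^2$-based metric, assuming $1/6<\sigma<3/2$ if $d=3$.
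- Nersesyan and Pan [NP] treated arbitrary $\lambda>0$ for the defocusing cubic equation on the line, with localized $H^4$ noise forcing sufficiently many modes. They proved uniqueness among measures carried by $H^2$, and polynomial mixing for $H^2$ data. They ask whether a stationary measure can charge $H^1\setminus H^2$, and note that exponential mixing is open.

On bounded domains, polynomial mixing with white noise is known on an interval [DO] and, for the cubic equation with degenerate noise, on $\mathbb T^3$ [LLS]. Exponential mixing is known on $\mathbb T$ for bounded noise [CXZ].

### New results

Let $\mathcal W_j$ be the Wasserstein distance of order $j$ for the norm of $V$. We say that (1) is **mixing with exponent $\theta$** if:

- it has exactly one invariant probability measure $\mu$ on $V$, and $\mu$ has moments of all orders;
- for each $j\ge1$ there are $C,c>0$ such that

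$$\mathcal W_j(P_t(u_0,\cdot),\mu)\le C(1+\|u_0\|_V)^{C}e^{-ct^\theta}\qquad(u_0\in V,\ t\ge0). \tag{3}$$

**Theorem 1.** Assume (2). There are $\theta,c_0>0$, depending only on $d,\sigma,\alpha$, such that (1) is mixing with exponent $\theta$ in each of the following cases.

**(a) Large damping, arbitrary noise:**
$$|\Phi|_H^2+\lambda^{-1}|\nabla\Phi|_H^2\le c_0\,\lambda^{1+\frac1\sigma-\frac d2}.$$
In this case any two solutions driven by the same $W$ also approach each other in $V$ exponentially fast, almost surely.

**(b) Arbitrary damping, dense noise:** $\lambda>0$, and $\operatorname{Ran}\Phi$ is dense in $H$.

**(c) Arbitrary damping, finitely many modes:** $\lambda>0$, $|\Phi|_V+\big||x|^a\Phi\big|_H\le B$, and $f_1,\dots,f_{n_0}\in\operatorname{Ran}\Phi$. Here $a,B>0$ and the orthonormal basis $(f_n)$ of $H$ are arbitrary. The integer $n_0$ depends only on them and on $d,\sigma,\alpha,\lambda$.

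The exponent of $\lambda$ in (a) is positive by (2). So every $\Phi$ satisfies (a) once $\lambda$ is large.

**Theorem 2.** Assume (2) and let $\lambda>0$ be arbitrary. Suppose that $\operatorname{Ran}\Phi$ contains the Schwartz space $\mathcal S(\mathbb R^d;\mathbb C)$ and that $\big||x|^a\Phi\big|_H<\infty$ for some $a>0$. Then (1) is mixing with exponent $\theta=1$.

An example is $U=H$ and $\Phi=(-\Delta+|x|^2)^{-s}$ with $s>(d+1)/2$.

These theorems improve the earlier results as follows.

- Theorem 1(a) removes all the additional restrictions on $d$, $\sigma$ and noise regularity in [BFZ, NS]. It also improves the rate and the metric of [NS].
- Theorem 1(b,c) removes the large-damping assumption in the whole range (2).
- In the setting of [NP], after possibly enlarging their number of forced modes, (c) shows that no stationary measure charges $H^1\setminus H^2$.
- Theorem 2 appears to be the first exponential mixing result for (1).

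We do not treat small damping with arbitrarily degenerate noise, and we do not claim $\theta=1$ in Theorem 1.

### Method

We replace $L^\infty$ bounds by the $L^2$ difference estimate from Kato's uniqueness argument [K]. A short shift of the noise removes finitely many modes of the difference of two solutions. By local smoothing, the remainder hardly meets the region where the solutions are concentrated, so it decays at almost the damping rate. For Theorem 2, both the number of controlled modes and the frequency of the shifts grow with time.

Compensating a compact defect by the noise is an established idea; see [CXZ, LLS]. Repeated coupling attempts are also standard [DO, KS]. The Gaussian coupling we use is the one in [BEZ].

## 2. Preliminaries and reduction

### Scaling

The function $\lambda^{-1/(2\sigma)}u(t/\lambda,x/\sqrt\lambda)$ solves (1) with damping $1$ and noise operator
$$\Phi_\lambda e=\lambda^{-\frac12-\frac1{2\sigma}}(\Phi e)(\cdot/\sqrt\lambda).$$
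Condition (a) says exactly that $|\Phi_\lambda|_V^2\le c_0$. The other hypotheses keep their form, with a rescaled basis and a new $B$ in (c).

**From now on $\lambda=1$**, and $B\ge1$ is a bound for $|\Phi|_V$.

### Notation and quoted facts

Put $S(t)=e^{-it\Delta}$, $F(u)=-i\alpha|u|^{2\sigma}u$, and

$$r=2\sigma+2,\quad q=\frac{2r}{d\sigma}>2,\quad \frac1p=1-\frac2q,\quad \kappa=2\sigma p,\quad \vartheta=\min(1,2\sigma),\quad \beta=\frac{\vartheta}{p}\in(0,1).$$

The pair $(q,r)$ is Strichartz admissible. By (2), $V\subset L^{r_1}$ for some $r_1>r$. On an interval $I=[0,\tau]$ with $\tau\le1$, set

$$X=C(I;H)\cap L^q(I;L^r),\qquad X^1=\{z:z,\nabla z\in X\},\qquad N=L^{q'}(I;L^{r'}).$$

The norm of $X$ is the maximum of its two norms. Hölder's inequality gives

$$\|b\zeta\|_N\le\tau^{1/p}\sup_I\|b\|_{r/(2\sigma)}\,\|\zeta\|_X. \tag{4}$$

We use four known facts.

**(F1) Strichartz estimates** [C]. We have $\|S(\cdot)f\|_X\le C\|f\|$ and
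$$\Big\|\int_0^\cdot S(\cdot-s)G(s)\,ds\Big\|_X\le C\min(\|G\|_N,\|G\|_{L^1H}).$$

**(F2) Local smoothing** (Constantin–Saut, Sjölin, Vega; see [KPV]). For all $\rho>0$,
$$\int_{\mathbb R}\int_{|x|\le\rho}\big||\nabla|^{1/2}S(t)f\big|^2dx\,dt\le C\rho\|f\|^2.$$

**(F3) Stochastic Strichartz estimate** [dBD, H]. The processes
$$z_n(t)=\int_0^tS(t-s)e^s\Phi\,dW(n+s),\qquad 0\le t\le1,\quad n=0,1,\dots,$$
belong to $X^1$ almost surely, and $\mathbb E\|z_n\|_{X^1}\le C|\Phi|_V$.

The $z_n$ are i.i.d. centred Gaussian elements of a separable Banach space. Hence their norms have Gaussian tails, and their law charges every ball about $0$.

**(F4) Well-posedness** ([dBD]; with damping, [BFZ, §2]). Equation (1) has a unique global solution with continuous paths in $V$. It is a Markov process, and Itô's formula holds for the mass and the energy.

### Reduction to a single condition

A *cutoff* is a function $\chi\in C_c^\infty(\mathbb R^d;[0,1])$, possibly zero. Define $\mathcal O_\chi:H\to L^2(0,1;H)$ by $\mathcal O_\chi f=\chi S(\cdot)f$. If $\chi$ is supported in $\{|x|\le\rho\}$, then (F2) gives

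$$\|\mathcal O_\chi f\|_{L^2H}\le C(\rho/M)^{1/2}\|f\|\quad\text{whenever }\operatorname{supp}\hat f\subset\{|\xi|\ge M\}. \tag{5}$$

On frequencies $|\xi|\le M$ the operator $\mathcal O_\chi$ is Hilbert–Schmidt. Hence $\mathcal O_\chi$ is compact.

**Definition.** Let $0<\varepsilon\le1$ and $L\ge1/\varepsilon$. An *$(\varepsilon,L)$-pair* for $\Phi$ consists of a cutoff $\chi$ supported in $\{|x|\le L\}$ and a linear map $\Lambda:H\to U$ with $\|\Lambda\|\le L$, such that $\Pi=\Phi\Lambda$ is an orthogonal projection in $H$ and

$$\|\nabla\chi\|_\infty\le\varepsilon,\qquad |(1-\chi)\Phi|_H\le\varepsilon,\qquad \|\mathcal O_\chi(1-\Pi)\|\le\varepsilon. \tag{6}$$

**Theorem 3.**

(i) There is $\theta=\theta(d,\sigma,\alpha)>0$, and for each $B\ge1$ there is $\varepsilon(B)\in(0,1]$, with the following property. If $|\Phi|_V\le B$ and $\Phi$ has an $(\varepsilon(B),L)$-pair for some $L$, then (1) is mixing with exponent $\theta$. If $\Lambda=0$, solutions driven by the same noise almost surely approach each other exponentially fast in $V$.

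(ii) If there is $s\ge1$ such that $\Phi$ has an $(\varepsilon,\varepsilon^{-s})$-pair for all small $\varepsilon$, then (1) is mixing with exponent $1$.

**Proof of Theorem 1 from Theorem 3.** For (a), take $B=1$, $c_0=\varepsilon(1)^2$, $\chi=0$ and $\Lambda=0$.

For the other cases, fix a cutoff $\chi_*$ supported in the unit ball and equal to $1$ for $|x|\le1/2$. The first two conditions in (6) hold for $\chi=\chi_*(\cdot/\rho)$ with $\rho$ large. In case (c), $\rho$ depends on $\Phi$ only through $a$ and $B$.

In case (b), choose an orthonormal basis $(f_n)$ of $H$ inside $\operatorname{Ran}\Phi$. In both cases let $\Pi_n$ project onto the span of $f_1,\dots,f_n$. Compactness gives $\|\mathcal O_\chi(1-\Pi_n)\|\to0$, so the third condition holds for some $n=n_0$. Since $f_1,\dots,f_{n_0}\in\operatorname{Ran}\Phi$, we can write $\Pi_{n_0}=\Phi\Lambda$ with $\Lambda$ bounded. Finally take $L$ large. ∎

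**Proof of Theorem 2 from Theorem 3.** Let $\mathcal L=-\Delta+|x|^2$. The inverse $\Phi^{-1}:\mathcal S\to(\ker\Phi)^\perp$ has closed graph, so it is continuous. Thus $\|\Phi^{-1}f\|_U\le C\|\mathcal L^{s_0}f\|$ for some $s_0\ge0$.

For large $\rho$ take
$$\chi=\chi_*(\cdot/\rho),\qquad \Pi=\mathbf 1_{\{\mathcal L\le\rho^5\}},\qquad \Lambda=\Phi^{-1}\Pi.$$
Then $\|\Lambda\|\le C\rho^{5s_0}$, $\|\nabla\chi\|_\infty\le C/\rho$ and $|(1-\chi)\Phi|_H\le C\rho^{-a}$.

Let $Q$ be the Fourier multiplier with symbol $\chi_*(\xi/\rho^2)$. By (5), $\|\mathcal O_\chi(1-Q)\|\le C\rho^{-1/2}$. For $g\in H$ and $0\le t\le1$, Plancherel's theorem shows that $f=QS(-t)\chi g$ satisfies $\|\nabla f\|+\|xf\|\le C\rho^2\|g\|$. Therefore
$$\|(1-\Pi)f\|\le\rho^{-5/2}\|\mathcal L^{1/2}f\|\le C\rho^{-1/2}\|g\|.$$
By duality, $\|\mathcal O_\chi Q(1-\Pi)\|\le C\rho^{-1/2}$. Taking $\rho$ to be a suitable fixed power of $1/\varepsilon$ gives the hypothesis of Theorem 3(ii). ∎

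The rest of the paper proves Theorem 3. In Sections 3 and 4, constants depend only on $d,\sigma,\alpha,B$, and never on $\varepsilon,L,\tau$.

## 3. Pathwise estimates

Let $z\in X^1$ with $z(0)=0$. We say that $u\in C([0,\tau];V)$ is *driven by $z$* if

$$e^tu(t)=S(t)u(0)+z(t)+\int_0^tS(t-s)e^sF(u(s))\,ds.$$

For a solution of (1), $u(n+\cdot)$ is driven by $z_n$. On a subinterval of $[n,n+1]$ starting at $n+t_0$, it is driven by $e^{-t_0}\big(z_n(t_0+\cdot)-S(\cdot)z_n(t_0)\big)$. This function has $X^1$ norm at most $C\|z_n\|_{X^1}$.

In this section $u,v$ are driven by $z,z'$ on $[0,\tau]$, and $m\ge1$ is an upper bound for $\sup(\|u\|_V+\|v\|_V)$. Put

$$w=u-v,\qquad \zeta=S(\cdot)w(0)+z-z',\qquad b=|u|^{2\sigma}+|v|^{2\sigma}.$$

Then $\sup\|b\|_{r/(2\sigma)}\le Cm^{2\sigma}$. The letter $A$ denotes a quantity $C\exp(C\tau m^\kappa)$, where $C$ may change from line to line.

**Lemma 4.** We have
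$$\|e^tw-\zeta\|_X\le A\|b\zeta\|_N, \tag{7}$$
$$\|\nabla(e^tw-\zeta)\|_X\le A\|b\nabla\zeta\|_N+Am^{6\sigma+1}(1+\|z\|_{X^1})\|\zeta\|_X^\beta. \tag{8}$$

*Proof.* We first show the following implication, for $y\in X$ and $g\in N$:
$$y=\int_0^\cdot S(\cdot-s)G\,ds,\quad |G|\le Cb|y|+g\quad\Longrightarrow\quad\|y\|_X\le A\|g\|_N. \tag{9}$$
Split $[0,\tau]$ into at most $1+C\tau m^\kappa$ intervals $I_i=[t_i,t_{i+1}]$ of length at most $cm^{-\kappa}$. For small $c$, (F1) and (4) give
$$\|y\|_{X(I_i)}\le C\|y(t_i)\|+C\|g\|_N+\tfrac12\|y\|_{X(I_i)}.$$
Iterating proves (9).

Since $|F(u)-F(v)|\le Cb|w|$, we can apply (9) to $y=e^tw-\zeta$ with $g=Cb|\zeta|$. This gives (7), and in particular $\|w\|_X\le Am^{2\sigma}\|\zeta\|_X$.

Apply the last bound to $u$ and its spatial translates. The difference quotients of $u$ are then bounded in the reflexive space $L^qL^r$. Hence $\nabla u\in X$ and
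$$\|\nabla u\|_X\le Am^{2\sigma}(m+\|z\|_{X^1}).$$
Likewise $\nabla v\in X$. We may therefore differentiate the equation for $y$. The source term for $\nabla y$ is
$$e^tF'(v)\nabla w+e^t(F'(u)-F'(v))\nabla u,$$
where $F'$ is the real derivative.

The first term is bounded by $Cb|\nabla y|+Cb|\nabla\zeta|$. For the second, use
$$|F'(u)-F'(v)|\le C|w|^\vartheta(|u|+|v|)^{2\sigma-\vartheta}$$
and the Gagliardo–Nirenberg inequality $\|w\|_r\le C\|w\|^{1/p}\|\nabla w\|^{2/q}$. They give
$$\sup\|F'(u)-F'(v)\|_{r/(2\sigma)}\le Cm^{2\sigma}\sup\|w\|^\beta\le Am^{4\sigma}\|\zeta\|_X^\beta.$$
Now (4) and (9) yield (8). ∎

**Corollary 5.** For all $R,\eta>0$ there is $\eta'>0$ with the following property. If
$$\sup\|u\|_V+\|z\|_{X^1}\le R\quad\text{and}\quad\|w(0)\|_V+\|z-z'\|_{X^1}\le\eta',$$
then $\sup\|w\|_V\le\eta$.

*Proof.* Apply Lemma 4 with $m=2R+1$, up to the first time at which $\|w\|_V=1$. The resulting bound on $\|w\|_V$ tends to $0$ with $\eta'$. So for small $\eta'$ that time is not reached, and the claim follows. ∎

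In particular $P_t$ is Feller. Also, $u$ depends continuously on $(u(0),z)$ wherever it is defined, so it is given by a Borel function of these data.

The next lemma is the key estimate. Given an $(\varepsilon,L)$-pair, $\tau\in[L^{-4},1]$ and $f\in H$, define the control

$$h_f(t)=L^4e^{-t}\mathbf 1_{[0,L^{-4}]}(t)\,\Lambda f,\qquad\text{so that}\quad\|h_f\|_{L^2(0,\tau;U)}\le L^3\|f\|. \tag{10}$$

**Lemma 6.** There is $\gamma=\gamma(d,\sigma)\in(0,1)$ with the following property. Suppose that
$$z'=z+\int_0^\cdot S(\cdot-s)e^s\Phi h_{w(0)}(s)\,ds.$$
Put
$$T=\sup\big(\|(1-\chi)u\|+\|(1-\chi)v\|\big),\qquad D=Am^{2\sigma}(T+\varepsilon)^\gamma,$$
$$\mathcal R=Am^{6\sigma+2}L^4(1+\|z\|_{X^1})\|w(0)\|^\beta.$$
Then
$$\|w(\tau)\|\le e^{-\tau}(1+D)\|w(0)\|, \tag{11}$$
$$\|\nabla w(\tau)\|\le e^{-\tau}(1+D)\|\nabla w(0)\|+\mathcal R, \tag{12}$$
$$\sup\|w\|_V\le Am^{2\sigma}\|w(0)\|_V+\mathcal R. \tag{13}$$

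*Proof.* **Step 1: the potential acts weakly on waves that avoid the cutoff.** We claim that
$$\|y\|_X\le C\varrho,\quad\|\chi y\|_{L^2H}\le C\varepsilon\varrho\quad\Longrightarrow\quad\|by\|_N\le Cm^{2\sigma}(T+\varepsilon)^\gamma\varrho. \tag{14}$$

Choose $r_1>r$ so close to $r$ that $V\subset L^{r_1}$ and that $1/r_2=1/r'-2\sigma/r_1$ defines an exponent $r_2\in(2,r)$. Let $E=\{\chi\ge1/2\}$.

Outside $E$ we have $\|u\mathbf 1_{E^c}\|\le2T$. Interpolating with $L^{r_1}$ gives $\|u\mathbf 1_{E^c}\|_r\le Cm(T/m)^{a_1}$ for some $a_1\in(0,1)$. The same holds for $v$. By (4),
$$\|by\mathbf 1_{E^c}\|_N\le Cm^{2\sigma}(T/m)^{2\sigma a_1}\varrho.$$

On $E$, Hölder's inequality and interpolation give, for some $a_2\in(0,1)$,
$$\|by\mathbf 1_E\|_{r'}\le Cm^{2\sigma}\|y\mathbf 1_E\|_{r_2}\le Cm^{2\sigma}\|\chi y\|^{a_2}\|y\|_r^{1-a_2}.$$
Since $q'<2<q$ and $\tau\le1$, Hölder's inequality in time yields $\|by\mathbf 1_E\|_N\le Cm^{2\sigma}\varepsilon^{a_2}\varrho$.

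As $T\le m$ and $m\ge1$, (14) follows with $\gamma=\min(2\sigma a_1,a_2)$.

**Step 2: the $L^2$ estimate.** Let $f=w(0)$. Then
$$\zeta(t)=S(t)f-L^4\int_0^{\min(t,L^{-4})}S(t-s)\Pi f\,ds.$$
So $\|\zeta\|_X\le C\|f\|$ by (F1). We have $\|\Pi f\|_V\le BL\|f\|$ and $\|(1-S(-s))g\|\le\sqrt{2s}\,\|\nabla g\|$. Hence, for $t\ge L^{-4}$,
$$\|\zeta(t)-S(t)(1-\Pi)f\|\le CL^{-1}\|f\|\le C\varepsilon\|f\|.$$
Together with (6), this gives
$$\|\zeta(\tau)\|\le(1+C\varepsilon)\|f\|,\qquad \|\chi\zeta\|_{L^2H}\le C\varepsilon\|f\|.$$
In the second bound, the interval $[0,L^{-4}]$ contributes at most $2L^{-2}\|f\|$. Now (7) and (14), with $\varrho=\|f\|$, prove (11).

**Step 3: the gradient.** By (F1), $\|\nabla\zeta-S(\cdot)\nabla f\|_X\le CL\|f\|$. Splitting at frequency $L^3$ and using (5),
$$\|\mathcal O_\chi\nabla f\|_{L^2H}\le CL^{-1}\|\nabla f\|+L^3\|f\|.$$
Thus (14) applies to $y=\nabla\zeta$ with $\varrho=\|\nabla f\|+L^4\|f\|$. By (8),
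$$e^\tau\|\nabla w(\tau)\|\le\|\nabla f\|+CL\|f\|+D\varrho+Am^{6\sigma+1}(1+\|z\|_{X^1})\|f\|^\beta.$$
Since $T\le m$ and $\|f\|\le m\|f\|^\beta$, this proves (12). Finally, (13) follows from (4), (7), (8) and $\|\nabla\zeta\|_X\le C\varrho$. ∎

## 4. Energy and spatial tails

We first record a martingale estimate. Let $Y\ge0$ be a continuous Itô process. Suppose its drift is at most $-2cY+g$, with $0<c\le1$ and $g\ge0$, and its martingale part $\mathcal M$ satisfies $d\langle \mathcal M\rangle\le\varpi Y\,dt$. Then

$$Y(n+t)\le e^{-ct}Y(n)+\int_n^{n+1}g\,ds+\frac{2\varpi}c\,\xi_n\qquad(0\le t\le1), \tag{15}$$

where $\xi_n\ge0$ is $\mathcal F_{n+1}$-measurable and

$$\mathbb P(\xi_n>R\mid\mathcal F_n)\le e^{-R}\qquad(R\ge0). \tag{16}$$

To prove this, take $n=0$ and put $\tilde{\mathcal M}=\int e^{cs}d\mathcal M$ and $a=c/(2\varpi)$. Then $\frac a2\langle\tilde{\mathcal M}\rangle_t\le c\int_0^te^{cs}Y\,ds$, so
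$$e^{ct}Y(t)\le Y(0)+\int_0^te^{cs}g\,ds+\tilde{\mathcal M}_t-\tfrac a2\langle\tilde{\mathcal M}\rangle_t.$$
Set $\xi_0=\sup_{t\le1}\big(a\tilde{\mathcal M}_t-\frac{a^2}2\langle\tilde{\mathcal M}\rangle_t\big)$. This gives (15), and (16) is the exponential martingale inequality.

### The energy

Let $k=1$ if $\alpha=-1$, and $k=1+2\sigma/(2-d\sigma)$ if $\alpha=1$. In the latter case, the Gagliardo–Nirenberg and Young inequalities give $\|u\|_r^r\le\frac12\|\nabla u\|^2+C\|u\|^{2k}$. Define
$$\mathcal E(u)=\tfrac12\|\nabla u\|^2-\tfrac\alpha r\|u\|_r^r+G\big((1+\|u\|^2)^k-1\big).$$
For a large constant $G$, $\mathcal E(u)$ is comparable to $\|u\|_V^2+\|u\|_r^r+\|u\|^{2k}$, and
$$\mathcal E'(u)u=\|\nabla u\|^2-\alpha\|u\|_r^r+2kG\|u\|^2(1+\|u\|^2)^{k-1}\ge c\,\mathcal E(u).$$

By (F4), the drift of $\mathcal E(u)$ is $-\mathcal E'(u)u$ plus the Itô correction. In particular,

$$\mathcal E(u(t))\le e^{-ct}\mathcal E(u_0)\quad\text{when }\Phi=0. \tag{17}$$

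Put $\nu=\min(2/r,1/k)\in(0,1)$. By Hölder's inequality and $V\subset L^r$, the Itô correction is at most
$$C\big(1+\|u\|_r^{r-2}+(1+\|u\|^2)^{k-1}\big)\le C(1+\mathcal E)^{1-\nu}.$$
The quadratic variation has density at most
$$C\big(\|\nabla u\|^2+\|u\|_r^{2r-2}+(1+\|u\|^2)^{2k-1}\big)\le C(1+\mathcal E)^{2-\nu}.$$

Let $Z=(1+\mathcal E)^\nu$. By concavity, $Z(u)$ has drift at most $-2cZ+C$. Its quadratic variation has density at most $CZ$. Iterating (15) gives

$$\sup_{[n,n+1]}Z(u)\le e^{-cn}Z(u_0)+C\sum_{i\le n}e^{-c(n-i)}(1+\xi_i). \tag{18}$$

Consequently, for every $j\ge1$,

$$\Big\|\sup_{[n,n+1]}Z(u)\Big\|_{L^j(\Omega)}\le e^{-cn}Z(u_0)+C_j. \tag{19}$$

We also have

$$c(1+\|u\|_V)^{2\nu}\le Z(u)\le C(1+\|u\|_V)^2. \tag{20}$$

### The tails

Let $\chi$ satisfy the first two conditions in (6). Apply Itô's formula for the squared norm, in the triple $V\subset H\subset V'$, to $Y=\|(1-\chi)u\|^2$.

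The nonlinearity contributes nothing. After integration by parts, the Laplacian contributes at most
$$2\|\nabla((1-\chi)^2)\|_\infty\|u\|\|\nabla u\|\le2\varepsilon\|u\|_V^2.$$
So the drift is at most $-2Y+2\varepsilon\|u\|_V^2+\varepsilon^2$, and the quadratic variation has density at most $4\varepsilon^2Y$. By (15),

$$\sup_{[n,n+1]}Y\le e^{-n}\|u_0\|^2+C\varepsilon\sum_{i\le n}e^{-(n-i)}\Big(1+\sup_{[i,i+1]}\|u\|_V^2+\xi_i'\Big), \tag{21}$$

where the $\xi_i'$ also satisfy (16).

For two solutions $u,v$, with arbitrarily coupled noises, put
$$m_n=1+\sup_{[n,n+1]}(\|u\|_V+\|v\|_V),\qquad T_n=\sup_{[n,n+1]}\big(\|(1-\chi)u\|+\|(1-\chi)v\|\big).$$

**Lemma 7.** Suppose $\|u_0\|_V+\|v_0\|_V\le\delta\le1$. Then
$$\mathbb Em_n\le C,\qquad\mathbb ET_n^2\le C(\delta^2e^{-n}+\varepsilon). \tag{22}$$
Let $\theta=2\nu/(5(\kappa+2))$. There is $K=K(d,\sigma,\alpha,B)$ such that, if $\delta^2\le\varepsilon$, then for all $n\ge1$,
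$$\mathbb P\Big(\sum_{i<n}m_i^{\kappa+2}>Kn\ \text{ or }\ \sum_{i<n}T_i^2>K\varepsilon n\Big)\le Ce^{-n^\theta}. \tag{23}$$

*Proof.* It suffices to estimate each solution separately. The bounds (22) follow from (19)–(21).

Let $l=(\kappa+2)/(2\nu)\ge1$. By (18), (20), (21) and Young's convolution inequality,
$$\sum_{i<n}m_i^{\kappa+2}+\varepsilon^{-1}\sum_{i<n}T_i^2\le C\Big(n+\sum_{i<n}\big(\xi_i^l+(\xi_i')^l\big)\Big).$$
By (16), the probability that $\xi_i^l>n^{1/4}$ for some $i<n$ is at most $n\exp(-n^{1/(4l)})$.

The truncated variables $\min(\xi_i^l,n^{1/4})$ have conditional means at most a constant $C_l$. By the Azuma–Hoeffding inequality, their sum exceeds $(C_l+1)n$ with probability at most $e^{-\sqrt n/2}$.

The same argument applies to the $\xi_i'$. Since $\theta=1/(5l)$, (23) follows. ∎

## 5. Coupling near the origin

### One step

Consider a time step of length $\tau$, and a control $h\in L^2(0,\tau;U)$ determined by the past. Let $W$ be a fresh Wiener increment on this step. If $h=0$, put $W'=W$ and call the step *accepted*.

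Otherwise let $a=\|h\|_{L^2U}$ and $\xi=a^{-1}\int\langle h,dW\rangle$. Using an independent uniform variable, *accept* with probability $\min(1,e^{-a\xi-a^2/2})$. Put $\xi'=\xi+a$ on acceptance and $\xi'=-\xi$ on rejection, and set
$$W'=W+(\xi'-\xi)\,a^{-1}\int_0^\cdot h\,ds.$$

Let $\varphi$ be the standard normal density. The accepted part of the law of $\xi'$ has density $\min(\varphi(y),\varphi(y-a))$. The rejected part has density $\varphi(y)-\min(\varphi(y),\varphi(y-a))$. So $\xi'$ is standard normal, and rejection has probability at most $a$.

Moreover, $\xi'$ is independent of $W-\xi a^{-1}\int_0^\cdot h\,ds$. Therefore, conditionally on the past, $W'$ is again a Wiener increment.

We drive $u$ by $W$ and $v$ by $W'$. After concatenating steps, **both $u$ and $v$ are genuine solutions of (1)**, so Section 4 applies to them.

A *controlled step* uses the control $h_f$ of (10), where $f$ is the value of $w=u-v$ at the start of the step. Its conditional rejection probability is at most $L^3\|f\|$. On acceptance $W'=W+\int_0^\cdot h_f\,ds$, so Lemma 6 applies.

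### One attempt

**Proposition 8.** Assume the hypothesis of Theorem 3(i), with $\varepsilon(B)$ chosen below and $\theta$ as in Lemma 7. Alternatively, assume that of Theorem 3(ii), with $\theta=1$. Then there is $\delta\in(0,1]$ such that, for initial data in
$$\mathcal D=\{(u_0,v_0):\|u_0\|_V+\|v_0\|_V\le\delta\},$$
there are a coupling made of controlled steps and a stopping time $\mathfrak t\in\{1,2,\dots,\infty\}$ with

$$\mathbb P(\mathfrak t<\infty)\le\tfrac12,\qquad\mathbb P(\mathfrak t=n)\le Ce^{-cn^\theta}, \tag{24}$$

$$\|w(t)\|_V\le Ce^{-\beta t/8}\quad\text{for all }t\ge0,\text{ on }\{\mathfrak t=\infty\}. \tag{25}$$

These constants may depend on $\Phi$, but they are deterministic and uniform on $\mathcal D$.

*Proof in case (i).* Use controlled steps of length $1$ with the given pair. Let $D_n$ and $\mathcal R_n$ be the quantities of Lemma 6 on $[n,n+1]$, with $m=m_n$. Put $g_n=\log(1+D_n)\ge0$.

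**Choice of $\varepsilon(B)$.** Since $T_n\le m_n$, we always have $g_n\le Cm_n^\kappa$. Fix $M\ge1$ and $\eta>0$, and distinguish three cases: $m_n>M$; $m_n\le M$ and $T_n>\eta$; $m_n\le M$ and $T_n\le\eta$. This gives
$$g_n\le CM^{-2}m_n^{\kappa+2}+CM^\kappa\eta^{-2}T_n^2+C_M(\eta+\varepsilon)^\gamma. \tag{26}$$
Choose first $M$, then $\eta$, then $\varepsilon=\varepsilon(B)$, so that
$$CKM^{-2}+CKM^\kappa\eta^{-2}\varepsilon+C_M(\eta+\varepsilon)^\gamma\le\beta/8.$$
None of these choices depends on $L$.

**The stopping time.** For an integer $R\ge1$, let $\Gamma_n$ be the event
$$\sum_{i<n}m_i^{\kappa+2}\le K(n+R),\qquad\sum_{i<n}T_i^2\le K\varepsilon(n+R),\qquad\|z_{n-1}\|_{X^1}\le n+R.$$
Take $\delta^2\le\varepsilon$. By (F3), and by (23) with $n+R$ in place of $n$, we have $\mathbb P(\Gamma_n^c)\le Ce^{-(n+R)^\theta}$. On $\Gamma_n$, (26) gives
$$\sum_{i<n}g_i\le\beta(n+R)/8. \tag{27}$$

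Let $\mathfrak t$ be the first $n\ge1$ such that $\Gamma_n$ fails or the step $[n-1,n]$ is rejected. On $\{\mathfrak t>n\}$, (11) and (27) give $\|w(n)\|\le\delta e^Re^{-n/2}$. Hence
$$\mathbb P(\mathfrak t=n+1)\le Ce^{-(n+1+R)^\theta}+L^3\delta e^Re^{-n/2}.$$
Choosing $R$ large and then $\delta$ small proves (24).

**Convergence in $V$.** On $\{\mathfrak t=\infty\}$ we have $m_n^\kappa\le(K(n+1+R))^{\kappa/(\kappa+2)}=o(n)$. So $A$, $m_n$ and $\|z_n\|_{X^1}$ are bounded by deterministic sequences of size $e^{o(n)}$. It follows that $\mathcal R_n\le Ce^{-3\beta n/8}$. By (12) and (27),
$$\|\nabla w(n)\|\le e^{\beta(n+R)/8}\Big(\delta e^{-n}+\sum_{i<n}e^{-(n-1-i)}\mathcal R_i\Big)\le Ce^{-\beta n/4}.$$
Now (13) gives (25). ∎

*Proof in case (ii).* Fix the exponents
$$j=\frac{4(\kappa+2\sigma+1)}\gamma,\qquad j'=\kappa+6\sigma+3+4js,\qquad\omega=\frac{\beta}{8j'}.$$
For a large $M\ge2$, put
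$$M_n=Me^{\omega n},\quad\varepsilon_n=M_n^{-j},\quad L_n=\varepsilon_n^{-s},\quad J_n=\lceil M_n^\kappa\rceil,\quad\tau_n=1/J_n.$$
Note that $\tau_n\ge L_n^{-4}$. Divide $[n,n+1]$ into $J_n$ controlled steps of length $\tau_n$, all using one $(\varepsilon_n,L_n)$-pair. Compute $T_n$ with the cutoff of this pair.

**The stopping time.** Let
$$\Gamma_{n+1}=\{m_n\le M_n,\ \|z_n\|_{X^1}\le M_n,\ T_n\le\varepsilon_n^{1/4}\}.$$
Take $\delta^2\le\varepsilon_0$. Since $j\omega\le1$, (22) gives $\mathbb ET_n^2\le C\varepsilon_n$. By Markov's inequality, $\mathbb P(\Gamma_{n+1}^c)\le C/M_n$, with $C$ independent of $M$.

Let $\mathfrak t$ be the first $n\ge1$ such that $\Gamma_n$ fails or some step in $[n-1,n]$ is rejected.

On $\Gamma_{n+1}$, apply Lemma 6 with $m=M_n$ to an accepted step in $[n,n+1]$. Since $\tau_nM_n^\kappa\le1$, we have $A\le C$. For large $M$, therefore,
$$D\le CM_n^{2\sigma}\varepsilon_n^{\gamma/4}=CM_n^{-\kappa-1}\le\tau_n/2.$$
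So the step multiplies $\|w\|$ by at most $e^{-\tau_n/2}$.

Thus on $\{\mathfrak t>n\}\cap\Gamma_{n+1}$, the first rejected step in $[n,n+1]$, if there is one, starts with $\|w\|\le\delta e^{-n/2}$. For each step, the probability of starting with this bound and being rejected is at most $L_n^3\delta e^{-n/2}$. Summing over the steps,
$$\mathbb P(\mathfrak t=n+1)\le\frac C{M_n}+J_nL_n^3\delta e^{-n/2}\le\frac CMe^{-\omega n}+2\delta M^{j'}e^{-n/4}.$$
Choosing $M$ large and then $\delta$ small proves (24) with $\theta=1$.

**Convergence in $V$.** On $\{\mathfrak t=\infty\}$, we have $\|w(t)\|\le\delta e^{-t/2}$ at all grid points. For a step starting at $t\in[n,n+1)$,
$$\mathcal R\le C\tau_nM_n^{j'}e^{-\beta n/2}\le C\tau_ne^{-\beta t/4}.$$
So (12) becomes
$$\|\nabla w(t+\tau_n)\|\le e^{-\tau_n/2}\|\nabla w(t)\|+C\tau_ne^{-\beta t/4}.$$
Iterating gives $\|w(t)\|_V\le Ce^{-\beta t/4}$ at grid points. Since $M_n^{2\sigma}\le Ce^{\beta n/8}$, (13) gives (25). ∎

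## 6. Proof of Theorem 3

Constants may now depend on $\Phi$ and $\delta$. Put $\Psi(u,v)=Z(u)+Z(v)$ and $\Psi_n=\Psi(u(n),v(n))$. By (19), every coupling satisfies

$$\mathbb E\Psi_n\le e^{-cn}\Psi_0+C_1. \tag{28}$$

**Lemma 9.** Drive $u$ and $v$ by the same noise. Let $\mathfrak h$ be the first integer $n\ge0$ with $(u(n),v(n))\in\mathcal D$. Then $\mathbb P(\mathfrak h>n)\le C\Psi_0e^{-cn}$.

*Proof.* By (17), we can fix an integer $n_1$ with two properties: $e^{-cn_1}\le1/4$ in (28); and whenever $\Psi_0\le4C_1$, both unforced solutions have $V$-norm at most $\delta/4$ at time $n_1$.

Compare $u$ and $v$ with these unforced solutions by applying Corollary 5 $n_1$ times. We obtain $\eta'>0$ such that $(u(n_1),v(n_1))\in\mathcal D$ whenever $\Psi_0\le4C_1$ and $\|z_i\|_{X^1}\le\eta'$ for all $i<n_1$. By (F3), this condition on the noise has probability $p_0>0$.

Let $C_2=2C_1/p_0$. By (28),
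$$\mathbb E\big[\Psi_{n_1}+C_2;\ (u(n_1),v(n_1))\notin\mathcal D\big]\le\begin{cases}\Psi_0/2+C_2,&\Psi_0>4C_1,\\ \Psi_0/4+(1-p_0/2)C_2,&\Psi_0\le4C_1.\end{cases}$$
In both cases the right side is at most $(1-c)(\Psi_0+C_2)$ for a fixed $c>0$. Iterating with the Markov property proves the lemma. ∎

**The global coupling.** Start from any $(u_0,v_0)\in V^2$. Use the same noise for both solutions until the pair is in $\mathcal D$ at an integer time. Then start the attempt of Proposition 8. If the attempt ends at a finite time $\mathfrak t$, repeat the procedure from there.

Let $s_1<s_2<\cdots$ be the starting times of the attempts. Once an attempt never ends, set all later $s_i=\infty$. By (24) and Lemma 9, there is almost surely a last finite starting time $\ell$. By (25),

$$\|w(t)\|_V\le Ce^{-\beta(t-\ell)/8}\qquad(t\ge\ell). \tag{29}$$

If $\Lambda=0$, then $W'=W$ at all times, so (29) is the asserted convergence of solutions driven by the same noise.

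**The tail of $\ell$.** Suppose first that the initial pair lies in $\mathcal D$, so that $s_1=0$. Then $\mathbb P(s_2<\infty)\le1/2$. By (24), Lemma 9 and (28),
$$\mathbb P(2n<s_2<\infty)\le\mathbb P(n<\mathfrak t<\infty)+Ce^{-cn}\sum_{i\le n}\mathbb E\Psi_i\le Ce^{-cn^\theta}.$$
Hence, for a small $a>0$, we have $\mathbb E[e^{as_2^\theta};s_2<\infty]\le3/4$ uniformly on $\mathcal D$.

For general initial data, Lemma 9 gives $\mathbb Ee^{as_1^\theta}\le C\Psi_0$, after decreasing $a$. The function $t\mapsto t^\theta$ is subadditive, so conditioning successively at the times $s_i$ gives

$$\mathbb Ee^{a\ell^\theta}\le\sum_{i\ge1}\mathbb E\big[e^{as_i^\theta};s_i<\infty\big]\le C\Psi_0\sum_{i\ge1}(3/4)^{i-1}\le C\Psi_0. \tag{30}$$

**Mixing.** Fix $j\ge1$. By (29) and the Cauchy–Schwarz inequality,
$$\mathbb E\|w(t)\|_V^j\le Ce^{-j\beta t/16}+\big(\mathbb E\|w(t)\|_V^{2j}\big)^{1/2}\,\mathbb P(\ell>t/2)^{1/2}.$$
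Using (19), (20) and (30), we obtain
$$\mathcal W_j(P_t(u_0,\cdot),P_t(v_0,\cdot))\le C(1+\|u_0\|_V+\|v_0\|_V)^{1+1/\nu}e^{-ct^\theta}.$$

Integrate the $j$-th power in $v_0$ against $P_{t'}(0,\cdot)$. The moments of this measure are bounded uniformly in $t'$, by (19) and (20). Convexity of $\mathcal W_j^j$ gives

$$\sup_{t'\ge0}\mathcal W_j(P_t(u_0,\cdot),P_{t+t'}(0,\cdot))\le C(1+\|u_0\|_V)^{1+1/\nu}e^{-ct^\theta}. \tag{31}$$

Taking $u_0=0$ shows that $P_t(0,\cdot)$ is Cauchy in every $\mathcal W_j$. Its limit $\mu$ has moments of all orders, and it is invariant by the Feller property. Letting $t'\to\infty$ in (31) proves (3).

**Uniqueness.** Let $\mu'$ be any invariant probability measure on $V$. For every bounded Lipschitz function $f$, (3) gives $P_tf\to\int f\,d\mu$ pointwise. By dominated convergence,
$$\int f\,d\mu'=\int P_tf\,d\mu'\longrightarrow\int f\,d\mu.$$
Hence $\mu'=\mu$. This proves Theorem 3, and with it Theorems 1 and 2. ∎
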